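\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\vr}{\varrho}
\newcommand{\ep}{\varepsilon}
\newcommand{\pt}{\partial_t}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

\title{Global weak solutions of the generalised Aw-Rascle model\\ for all finite-energy data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

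\begin{abstract}
We study the Aw-Rascle system with velocity offset $\nabla\vr^\gamma$, $\gamma>0$, on the two- and three-dimensional torus. We prove that every initial datum of finite energy, possibly with vacuum, has a global distributional solution. No Young measure or defect measure is needed. The kinetic energy stays below its initial value outside an arbitrarily sparse sequence of time intervals, on which the excess is arbitrarily small. For a dense set of data there are infinitely many global solutions with no excess at all.
\end{abstract}

\section{Introduction}
In the traffic model of Aw and Rascle \cite{AR} each driver carries a preferred velocity $w$. The velocity $u$ actually realised differs from it by an offset that depends on the density $\vr$. Chaudhuri, Gwiazda and Zatorska \cite{CGZ} analysed the multi-dimensional version in which the offset is a gradient:
\begin{equation}\label{AR}
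\pt\vr+\Div(\vr u)=0,\qquad \pt(\vr w)+\Div(\vr w\otimes u)=0,\qquad u=w-\nabla p(\vr),
\end{equation}
with $p(\vr)=\vr^\gamma$ and $x\in\T^d$, $d=2,3$. For $\gamma\ge1$ and all finite-energy data they constructed global measure-valued solutions and proved weak-strong uniqueness. In their solutions the products $\vr w\otimes w$ and $\vr w\otimes\nabla p(\vr)$ are described only by a Young measure and a concentration defect.

Regular solutions were later obtained for short times by Chaudhuri, Piasecki and Zatorska \cite{CPZ}. The result closest to ours is due to Chaudhuri, Feireisl and Zatorska \cite{CFZ}. They used convex integration to construct distributional solutions for $0<\vr_0\in C^2$ and $u_0\in C^3$. The energy of these solutions may jump at $t=0$, and the jump is not small. For each such $\vr_0$ they also found one particular $u_0\in L^\infty$ with infinitely many solutions satisfying the energy inequality. We refer to \cite{Z} for a survey.

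Our first main result gives distributional solutions for the whole class of data considered in \cite{CGZ}, and for all $\gamma>0$. The data are attained strongly, and the kinetic energy follows any prescribed continuous profile that is never below the initial energy and exceeds it at arbitrarily small times. Our second result is that the data with infinitely many solutions satisfying the exact energy inequality are dense in the energy space.

For the incompressible Euler equations, the method of De Lellis and Sz\'ekelyhidi \cite{DS1,DS2} gave weak solutions for all data in \cite{W}, and a dense set of wild data in \cite{SW}. Compressible versions of the density theorem are in \cite{CVY,BM}. Very recently Demmel and Wiedemann \cite{DW} obtained the exact energy inequality for all $L^2$ data of the incompressible equations. They average and mollify rough subsolutions, which is possible because these form a convex set. The term $\vr w\otimes\nabla p(\vr)$ has no such convexity, as already noted in \cite{CGZ}. We do not reach the exact analogue of their theorem; see Remark \ref{open}.

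Our proof has two new ingredients. First, we construct directly a subsolution with a small error which is smooth and free of vacuum on an open set of times of full measure. This is in the spirit of Leray's structure theorem \cite{L}. The error is small only in $L^\infty_tL^{6/5}_x$, which is not enough for convex integration with a frozen density as in \cite{CFZ}. Second, we therefore let the density oscillate, with small amplitude but with a gradient of order one. Such waves generate every stress of positive trace, symmetric or not, and this cone is wide enough to absorb errors in $L^{6/5}$. The waves are related to those used for the incompressible porous media equation in \cite{CFG}.

\section{Definition of solution and main results}
The torus has measure one, $\int$ without limits denotes integration over $\T^d$, and $\|\cdot\|_s$ is the norm of $L^s(\T^d)$. The divergence of a matrix is taken row by row.

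\subsection{Motivation: a-priori estimates}
We use the notation
\[
E(\vr)=\frac{\vr^{\gamma+1}}{\gamma+1},\qquad P(\vr)=\gamma E(\vr),\qquad Q(\vr)=\frac{\gamma\,\vr^{\gamma+1/2}}{\gamma+1/2},
\]
so that $\nabla P=\vr\nabla p=\sqrt\vr\,\nabla Q$. We also put
\[
m=\vr w,\qquad j=\vr u=m-\nabla P(\vr),\qquad K=\frac12\int\vr|w|^2,\qquad \Gamma=\int|\nabla Q(\vr)|^2 .
\]
Smooth solutions of \eqref{AR} conserve $K$. The continuity equation alone, tested with $p(\vr)$, gives
\begin{equation}\label{Eid}
\frac{d}{dt}\int E(\vr)+\Gamma=\int\sqrt\vr\,w\cdot\nabla Q(\vr)\le K+\frac12\Gamma .
\end{equation}
Accordingly, a \emph{finite-energy datum} is a pair $(\vr_0,w_0)$ with
\[
0\le\vr_0\in L^{\gamma+1}(\T^d),\qquad M=\int\vr_0>0,\qquad K_0=\frac12\int\vr_0|w_0|^2<\infty .
\]

\subsection{Definition of the weak solution}
Below, $w\otimes j$ stands for $\sqrt\vr\,w\otimes(\sqrt\vr\,w-\nabla Q(\vr))$.

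\begin{df}\label{def}
A pair $(\vr,w)$ with $\vr\ge0$ is a \emph{global weak solution} of \eqref{AR} with datum $(\vr_0,w_0)$ if the following conditions hold.
\begin{itemize}
\item $\vr\in C_{\rm weak}([0,\infty);L^{\gamma+1})$, $m\in C_{\rm weak}([0,\infty);L^{\frac{2\gamma+2}{\gamma+2}})$, $\sqrt\vr\,w\in L^\infty_{\rm loc}([0,\infty);L^2)$ and $Q(\vr)\in L^2_{\rm loc}([0,\infty);W^{1,2})$.
\item For all scalar $\psi$ and vector-valued $\phi$ in $C^1_c([0,\infty)\times\T^d)$,
\begin{align}
\int_0^\infty\!\!\int(\vr\,\pt\psi+j\cdot\nabla\psi)\,dt+\int\vr_0\psi(0)&=0,\label{mass}\\
\int_0^\infty\!\!\int(m\cdot\pt\phi+w\otimes j:\nabla\phi)\,dt+\int\vr_0w_0\cdot\phi(0)&=0.\label{mom}
\end{align}
\item For $s=0$ and a.e.\ $s>0$, and for all $t\ge s$,
\begin{equation}\label{Eineq}
\int E(\vr(t))+\int_s^t\Gamma\le\int E(\vr(s))+\int_s^t\!\!\int\sqrt\vr\,w\cdot\nabla Q(\vr).
\end{equation}
\end{itemize}
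The solution is \emph{admissible} if $K(t)\le K_0$ for all $t\ge0$.
\end{df}

An admissible weak solution is a measure-valued solution in the sense of \cite{CGZ} whose Young measure is a Dirac mass and whose defects vanish.

\subsection{The main results}
If $w_0$ is constant on $\{\vr_0>0\}$, an admissible weak solution is obtained by translating, with velocity $w_0$, the solution of the porous medium equation $\pt\vr=\Delta P(\vr)$; see \cite{V}. The first theorem covers all other data.

\begin{thm}\label{T1}
Let $d=2,3$ and $\gamma>0$. Let $(\vr_0,w_0)$ be a finite-energy datum such that $w_0$ is not a.e.\ constant on $\{\vr_0>0\}$. Let $e\in C([0,\infty))$ satisfy $e\ge K_0$, and suppose that the set $\{t:e(t)>K_0\}$ accumulates at $0$. Then there is a global weak solution such that
\[
K(t)=e(t)\quad\text{for a.e. }t>0,\qquad K(t)\le e(t)\quad\text{for all }t\ge0,
\]
and $\vr>0$ a.e. If $e(0)=K_0$, then $(\vr,\sqrt\vr\,w)(t)\to(\vr_0,\sqrt{\vr_0}\,w_0)$ in $L^{\gamma+1}\times L^2$ as $t\to0$.
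\end{thm}

Thus every finite-energy datum has a global weak solution. The inequality $K(t)\le K_0$ can be imposed outside any given sequence of open intervals accumulating at $0$, and the excess inside them can be made as small as we please.

\begin{thm}\label{T2}
Let $d=2,3$ and $\gamma>0$. The data with infinitely many admissible global weak solutions are dense among all finite-energy data, for the distance $\|\vr_0-\vr_0'\|_{\gamma+1}+\|\sqrt{\vr_0}\,w_0-\sqrt{\vr_0'}\,w_0'\|_2$.
\end{thm}

\begin{rmk}
Let $\gamma\ge1$ and suppose that a classical solution without vacuum exists on $[0,T)$. By the weak-strong uniqueness theorem of \cite{CGZ}, admissible weak solutions have $K=K_0$ on $[0,T)$. Hence the hypothesis $e\ge K_0$ cannot be dropped. Conversely, Theorem \ref{T1} shows that weak-strong uniqueness fails once the energy inequality is relaxed to $K\le e$, however small the relaxation is. If $T<\infty$, then \eqref{Eid} and the equations give a finite-energy weak limit at time $T$. Restarting there, we continue the classical solution as a global weak solution.
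\end{rmk}

\begin{rmk}\label{open}
We do not prove that \emph{every} finite-energy datum has an admissible weak solution. This corresponds to the excluded case in which $e\equiv K_0$ near $t=0$, and it remains open.
\end{rmk}

The paper is organised as follows. In Section \ref{S3} we construct one time step of an approximation scheme. In Section \ref{S4} we join the steps and pass to the limit, obtaining a solution with a small force. In Section \ref{S5} the force is rewritten as a stress and reduced by convex integration. Section \ref{S6} completes the proofs.

\section{Existence of solutions: the approximation scheme}\label{S3}
Let the data and $e$ be as in Theorem \ref{T1}, and put $\bar w=M^{-1}\int\vr_0w_0$. Passing to the frame moving with velocity $\bar w$ preserves weak solutions and lowers $K$ by $\frac12M|\bar w|^2$. We may therefore assume that $\int\vr_0w_0=0$ and $K_0>0$. Constants $C,C_0$ depend only on $d,\gamma,M,K_0$.

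Forces are measured in the dual norm of $W^{1,6}$,
\[
\|f\|_*=\sup\Big\{\int f\cdot\phi:\ \|\nabla\phi\|_6+\Big|\int\phi\Big|\le1\Big\}.
\]
Since $W^{1,6}\subset L^\infty$, we have $|\int f|\le\|f\|_*\le C\|f\|_1$. A \emph{state} is a smooth pair $(\vr,w)$ on $\T^d$ with $\vr>0$, $\int\vr=M$, $\int\vr w=0$ and $K\le K_0$. We set
\[
\Psi=\Psi(w)=\|\nabla w\|_6,\qquad \cI=\Psi+\Gamma,\qquad H=K+\int E(\vr).
\]
The set $\{\vr\le2M\}$ has measure at least $1/2$, so the Sobolev and Poincar\'e inequalities give
\begin{equation}\label{sob}
\|w\|_\infty\le C\Psi,\qquad \|Q(\vr)\|_6^2+\|P(\vr)\|_{3/2}+\int\vr^\gamma\le C(1+\Gamma).
\end{equation}
In particular, a family of densities with mass $M$ and bounded $\Gamma$ is bounded in $L^{6\gamma+3}$ and precompact in $L^3$.

\begin{lemma}\label{proj}
Let $(\vr,w)$ be a state and $0<\Lambda<\Psi(w)$. There is a state $(\vr,\tilde w)$ with $\Psi(\tilde w)\le\Lambda$ such that both $\int\vr(w-\tilde w)\cdot w$ and $\frac12\int\vr(|w|^2-|\tilde w|^2)$ are at least $\frac\Lambda2\|\vr(w-\tilde w)\|_*$.
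\end{lemma}
\begin{proof}
Let $\hat w$ be the projection of $w$, in $L^2(\vr\,dx)$, onto the closed convex set $\{\Psi\le\Lambda\}$. Then $\int\vr(w-\hat w)\cdot(\phi-\hat w)\le0$ whenever $\Psi(\phi)\le\Lambda$. Hence $\int\vr\hat w=0$ and
\[
0<\Lambda\|\vr(w-\hat w)\|_*\le\int\vr(w-\hat w)\cdot\hat w .
\]
Mollify $\hat w$ at a small scale and subtract a constant to restore $\int\vr\tilde w=0$. The resulting $\tilde w$ satisfies the last inequality with $\Lambda/2$ in place of $\Lambda$. Both quantities in the statement are at least $\int\vr(w-\tilde w)\cdot\tilde w$.
\end{proof}

The next proposition describes one time step. The alternative (c) will show that little time is spent in states with large $\cI$.

\begin{prop}\label{onestep}
Let $L\ge1$ and $0<\ep\le1$. There is $B=B(L,\ep)\ge1$, and for every $A\ge1$ there is $\tau_0=\tau_0(L,\ep,A)\in(0,1]$, with the following property. Let $0<\tau\le\tau_0$ and let $(\vr^0,w^0)$ be a state with $\cI\le L$. Then there is a smooth path of states on $[0,\tau]$, starting from $(\vr^0,w^0)$, which solves
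\[
\pt\vr+\Div j=0,\qquad \pt m+\Div(w\otimes j)=f
\]
with a force $f$, and satisfies:
\begin{itemize}
\item[(a)] $\|f(t)\|_*\le C_0\ep$ and $K(t)-K_0/2\le(1-\ep t)(K(0)-K_0/2)$;
\item[(b)] $\cI(\tau)\le\cI(0)+B\tau$ and $1+\Gamma(\tau)\le(1+\Gamma(0))\exp\big(C\tau(1+\Psi(0)^2)\big)$;
\item[(c)] either $\cI(\tau)\le\cI(0)-A\tau$, or $H(\tau)\le H(0)+\tau\big(C-\ep\cI(0)/8\big)$;
\item[(d)] for $0<t_1<\tau$, the function $1/\vr$ and each derivative of $\vr$ and $w$ are bounded on $[t_1,\tau]\times\T^d$ by constants that do not depend on the initial state.
\end{itemize}
\end{prop}

\begin{proof}
We shall fix parameters $\nu,\delta,\ell\in(0,1)$ and $R,B\ge1$ in terms of $L$ and $\ep$ alone. The length $\tau$ is chosen last. We decrease it whenever necessary, depending on $L,\ep,A$ but not on the state. Constants $C_L$ depend on $L$ but not on the other parameters, while the constants in $O(\cdot)$ may depend on $L,\ep,A$. We write $\eta_s$ for a standard even mollifier at scale $s$.

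\step{1} \emph{The ansatz.} Put $A'=4(A+B)$. If $\Psi(0)<1/2$, let $\theta=0$ and $\tilde w=w^0$. Otherwise take $\tilde w$ from Lemma \ref{proj} with $\Lambda=\Psi(0)/2$, and let
\[
\theta=\min\big\{A',\ \ep/\|\vr^0(w^0-\tilde w)\|_*\big\}.
\]
The field $h=\theta(\tilde w-w^0)-\ep w^0$ satisfies $\int\vr^0h=0$, $\|h\|_{W^{1,6}}=O(1)$ and
\begin{equation}\label{h}
\|\vr^0h\|_*\le C\ep,\qquad \int\vr^0h\cdot w^0\le-2\ep K(0)-\frac{\theta\Psi(0)}4\|\vr^0(w^0-\tilde w)\|_* .
\end{equation}
If $t(A'+1)\le1$, then $w^0+th$ is a convex combination of $w^0$, $\tilde w$ and $0$. Therefore
\[
\Psi(w^0+th)\le(1-\theta t/2)\Psi(0),\qquad \|w^0+th\|_\infty+t\Psi(h)\le CL.
\]
Let $\mathcal B$ be the closed ball of radius $R$ in $C([0,\tau];C^3(\T^d))$. For $g\in\mathcal B$ define
\[
v^\sharp(t)=\eta_{\nu t}*(w^0+th),\qquad v(t)=v^\sharp(t)+\int_0^tg,\qquad \mu(t)=t^2(\tau-t).
\]
For small $\tau$ we have $\|v\|_\infty\le CL$ and
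\begin{equation}\label{v}
\Psi(v)\le(1-\theta t/2)\Psi(0)+CRt\le\Psi(0)+1,\qquad \|\nabla v\|_\infty\le CL(\nu t)^{-1/2}+CRt .
\end{equation}
In particular we may assume that $\int_0^\tau(\|\Div v\|_\infty+\mu)\,dt\le1$. The density is defined by
\begin{equation}\label{pme}
\pt\vr+\Div(\vr v)-\Delta P(\vr)=\mu(M-\vr),\qquad \vr(0)=\vr^0 .
\end{equation}
This equation conserves mass, and the maximum principle gives
\begin{equation}\label{low}
\frac13\Big(\min\vr^0+M\int_0^t\mu\Big)\le\vr\le3\max\vr^0 .
\end{equation}
So \eqref{pme} is uniformly parabolic on the range of $\vr$. It has a unique classical solution, which obeys the Schauder estimates \cite[Chapters IV, V]{LSU}. Since $\int_0^t\mu\ge t^3\tau/12$, we also have
\begin{equation}\label{mu}
\mu^2/\vr\le Ct\tau\le1 .
\end{equation}

\step{2} \emph{Estimate of the density gradient.} With $U=v-\nabla p$ we have
\begin{equation}\label{Gam}
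\frac12\frac{d\Gamma}{dt}=\int P\big(\nabla^2p:\nabla U+\gamma\,\Delta p\,\Div U\big)+\mu\int\Big((\gamma-\tfrac12)M|\nabla p|^2-(\gamma+\tfrac12)|\nabla Q|^2\Big).
\end{equation}
The first integral is the contribution of $-\Div(\vr U)$ to $\pt\vr$; compare Otto \cite{O}. To derive it, write $\Gamma=\int\vr|\nabla p|^2$, differentiate the relation $(\pt+U\cdot\nabla)p=-\gamma p\Div U$, and integrate by parts, using $\nabla P=\vr\nabla p$ and $\gamma p\nabla P=(\gamma+1)P\nabla p$. The second integral is the contribution $\int\nabla Q\cdot\nabla\big(Q'(\vr)\mu(M-\vr)\big)$ of the source.

The first integral is at most $-\frac\gamma2\int P|\Delta p|^2+C\int P|\nabla v|^2$. In the second we use
\[
\gamma M\mu\int|\nabla p|^2=-\gamma M\mu\int p\,\Delta p\le\frac\gamma2\int P|\Delta p|^2+C\int\frac{\mu^2}{\vr}\,\vr^\gamma .
\]
By \eqref{sob}, \eqref{v} and \eqref{mu}, it follows that $\Gamma'\le C(1+\Psi(0)^2)(1+\Gamma)$. This proves the second part of (b). For small $\tau$ it also gives
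\begin{equation}\label{Gam2}
\Gamma\le L+1,\qquad \Gamma'\le C_L .
\end{equation}
Set $z=\nabla\Delta^{-1}(\vr-M)$ and $j=\vr v+\mu z-\nabla P(\vr)$. Then \eqref{pme} reads $\pt\vr+\Div j=0$. Since $6\gamma+3>d$, we obtain from \eqref{sob} and \eqref{mu}
\begin{equation}\label{j}
\|z\|_\infty+\|\vr\|_3+\|j/\sqrt\vr\|_2+\|j\|_{3/2}\le C_L .
\end{equation}

\step{3} \emph{Choice of $g$.} We use $g$ to cancel the transport term approximately. Define
\[
G=\frac{(j\cdot\nabla)v}{\vr+\delta},\qquad F^\flat=\vr\,(\pt v^\sharp-\eta_\ell*G)+(j\cdot\nabla)v,\qquad \mathcal Fg=-\eta_\ell*G-\frac1M\int F^\flat .
\]
By \eqref{v} and \eqref{j}, $\|G\|_{3/2}\le C_L\delta^{-1/2}$. We split
\[
F^\flat-\vr^0h=(\vr-\vr^0)h+\vr(\pt v^\sharp-h)+\delta G+\vr(G-\eta_\ell*G)
\]
and estimate the four terms in $\|\cdot\|_*$. Let $\phi$ be as in the definition of this norm.
\begin{itemize}
\item The first term is $O(\tau)$, because $\int(\vr(t)-\vr^0)h\cdot\phi=\int_0^t\int j\cdot\nabla(h\cdot\phi)$.
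\item The second is at most $C_L\nu$, because $\|\pt v^\sharp-h\|_6\le C\nu\big(t\Psi(h)+\Psi(w^0+th)\big)$.
\item The third is at most $C_L\delta^{1/2}$.
\item The fourth is at most $C_L\delta^{-1/2}\sup_\phi\|\vr\phi-\eta_\ell*(\vr\phi)\|_3$. This tends to $0$ uniformly as $\ell\to0$, since by \eqref{Gam2} the products $\vr\phi$ lie in a compact subset of $L^3$ determined by $L$.
\end{itemize}
Recall that $\int\vr^0h=0$. We can thus choose $\nu$ and $\delta$, then $\ell$, and finally $\tau$, so that $|\int F^\flat|\le1$ and the mean-zero field $r=F^\flat-\frac\vr M\int F^\flat-\vr^0h$ satisfies
\begin{equation}\label{r}
\|r\|_*\le\frac{\ep\min\{1,K_0\}}{8L}.
\end{equation}
Then $\|\mathcal Fg(t)\|_{C^k}\le C(k,L,\ep)$ for every $k$. We take $R=C(3,L,\ep)$, so that $\mathcal F$ maps $\mathcal B$ into itself.

For the fixed initial state, the Schauder estimates bound $\vr$ in $C^{1+\alpha/2,2+\alpha}$ for some $\alpha>0$, uniformly in $g\in\mathcal B$. Hence $\mathcal F(\mathcal B)$ is bounded in $C^{\alpha/2}([0,\tau];C^4)$ and is precompact. The same bound and uniqueness for \eqref{pme} show that $\mathcal F$ is continuous. Schauder's theorem gives a fixed point $g$. Applying parabolic regularity and the identity $g=\mathcal Fg$ in turn, we see that $g$ and $\vr$ are smooth. For this $g$,
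\[
F:=\pt(\vr v)+\Div(v\otimes j)=\vr\,\pt v+(j\cdot\nabla)v=\vr^0h+r .
\]
In particular $\int\vr v=0$ for all $t$.

\step{4} \emph{Proof of (a), (b) and (c).} Define $w=v+\mu z/\vr$. Then $j=\vr w-\nabla P(\vr)$ and $\int\vr w=0$, and $w=v$ at $t=0$ and $t=\tau$. The force is
\[
f=F+\mu'z-\mu\nabla\Delta^{-1}\Div j+\Div\Big(\frac{\mu z}{\sqrt\vr}\otimes\frac{j}{\sqrt\vr}\Big).
\]
By \eqref{mu} and \eqref{j} the last three terms are $O(\tau)$ in $\|\cdot\|_*$. So \eqref{h} and \eqref{r} give $\|f\|_*\le C_0\ep$. Next, $\Psi(v)\le2L$ and $\|v-w^0\|_6=O(\tau)$, whence
\[
\frac{d}{dt}\,\frac12\int\vr|v|^2=\int F\cdot v\le\int\vr^0h\cdot w^0+\frac{\ep K_0}4+O(\tau).
\]
Moreover $K=\frac12\int\vr|v|^2+O(t\tau)$ by \eqref{mu}. For small $\tau$ we conclude that
\begin{equation}\label{K}
K(t)\le K(0)+t\Big(\int\vr^0h\cdot w^0+\frac{\ep K_0}2\Big).
\end{equation}
Together with \eqref{h} this proves (a), and it shows that the path consists of states. The first part of (b) follows from \eqref{v} and \eqref{Gam2} with $B=CR+C_L$.

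By \eqref{Eid} and (a), we always have
\begin{equation}\label{H}
H(\tau)\le H(0)+2K_0\tau-\frac12\int_0^\tau\Gamma .
\end{equation}
This gives (c) when $\cI(0)\le1$. Let $\cI(0)>1$, and suppose first that $\Psi(0)\ge\cI(0)/2$. If $\theta=A'$, then \eqref{v} gives $\cI(\tau)\le\cI(0)-\tau A'/4+B\tau=\cI(0)-A\tau$. If $\theta<A'$, then \eqref{h} and \eqref{K} improve \eqref{H} by $\ep\Psi(0)\tau/4$, which is the second alternative.

Suppose now that $\Gamma(0)\ge\cI(0)/2$. If $\Gamma\ge\Gamma(0)/2$ on $[0,\tau]$, the second alternative follows from \eqref{H}. Otherwise \eqref{Gam2} gives $\Gamma(\tau)\le\Gamma(0)/2+C_L\tau$. Then $\cI(\tau)\le\cI(0)-1/4+B\tau$, and the first alternative holds for small $\tau$.

\step{5} \emph{Proof of (d).} In this step constants may depend on $L,\ep,A,\tau,t_1$. On $[t_1/2,\tau]$ the fields $v$ and $\pt v$ are bounded in every $C^k(\T^d)$, and $\vr\ge c>0$ by \eqref{low}. Testing \eqref{pme} with $s\vr^{s-1}$, $s\ge2$, we obtain
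\[
\frac{d}{dt}\int\vr^s+c'\int|\nabla\vr^{s/2}|^2\le C's\int\vr^s
\]
with $c',C'>0$ independent of $s$. Moser's iteration, started from the $L^2$ bound in \eqref{j}, bounds $\vr$ from above on $[3t_1/4,\tau]$. There \eqref{pme} is uniformly parabolic, with constants independent of the initial state. The interior H\"older and Schauder estimates \cite[Chapters III, IV]{LSU}, applied in turn with $g=\mathcal Fg$ on shrinking time intervals, bound all derivatives.
\end{proof}

\section{Passage to the limit with approximation parameters}\label{S4}
\begin{prop}\label{forced}
For every $C_1>0$ there are an open set $\cO\subset(0,\infty)$ with null complement and functions $\vr>0$, $w$, $f$, smooth on $\cO\times\T^d$, such that
\begin{equation}\label{room}
\int f(t)=0,\qquad K(t)+C_1\|f(t)\|_*<e(t)\qquad\text{for }t\in\cO .
\end{equation}
Moreover, $\Gamma\in L^1_{\rm loc}([0,\infty))$, identity \eqref{mass} holds, and \eqref{mom} holds with $\int_0^\infty\!\int f\cdot\phi$ added to its left-hand side. Inequality \eqref{Eineq} holds for $s\in\{0\}\cup\cO$ and $s<t\in\cO$.
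\end{prop}

\begin{proof}
\step{1} \emph{Time windows.} By the hypothesis on $e$ there are $s_i\downarrow0$ and $b_i,\omega_i>0$, $i\ge1$, such that $s_{i+1}+3b_{i+1}<s_i$ and $e\ge K_0+\omega_i$ on $[s_i,s_i+3b_i]$. Put $s_0=\infty$ and $b_0=1$. We divide $(0,\infty)$ into the \emph{windows}
\[
W_i=[s_i,s_i+2b_i),\qquad W_i'=[s_i+2b_i,s_{i-1}).
\]
To each window $W$ we assign $\ep_W\in(0,1]$ so that
\[
C_1C_0\,\ep_{W_i}<\omega_i,\qquad C_1C_0\,\ep_{W_i'}<\kappa_i:=\frac{K_0}2\big(1-\exp(-\ep_{W_i}b_i)\big).
\]
For integers $k\ge1$ choose $B_{W,k}\ge B(k,\ep_W)$, non-decreasing in $k$, and put $A_{W,k}=k2^kB_{W,k}$. Fix $0<\tau_{W,k}\le\tau_0(k,\ep_W,A_{W,k})$ with $\tau_{W_i,k}\le b_i$ and $\tau_{W_i',k}\le b_{i-1}$. A \emph{step of type} $(W,k)$ is a path from Proposition \ref{onestep} with $L=k$, $\ep=\ep_W$, $A=A_{W,k}$ and $\tau=\tau_{W,k}$.

\step{2} \emph{The $n$-th approximation.} It starts at time $s_n$ from
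\[
\vr=\exp(\Delta/n)\vr_0,\qquad m=\exp(\Delta/n)(\vr_0w_0).
\]
By Jensen's inequality this is a state, and $\int E(\vr)\le\int E(\vr_0)$. We then repeat two operations.
\begin{itemize}
\item If $\Psi>n$, we replace $w$ instantaneously by the field $\tilde w$ of Lemma \ref{proj} with $\Lambda=n$. We call this a jump.
\item If the current time lies in $W$ and $k-1\le\cI<k$, we make a step of type $(W,k)$.
\end{itemize}
Every step starts with $\Psi\le n$. By (b), $\Gamma$ and hence $k$ stay bounded on bounded time intervals. Only finitely many windows meet $[s_n,\infty)$, so the steps do not accumulate and the approximation is global.

By (a), $K$ increases by at most $K_0\tau/2$ in a step of length $\tau$. By Lemma \ref{proj}, the jumps $[m]$ of the momentum up to time $T$ therefore satisfy
\begin{equation}\label{jumps}
\sum\|[m]\|_*\le\frac{2K_0(1+T)}n .
\end{equation}
The density does not jump, so \eqref{Eid} gives
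\begin{equation}\label{Ebound}
\int E(\vr(t))+\frac12\int_{s_n}^t\Gamma\le\int E(\vr_0)+K_0t .
\end{equation}
For $i\le n$, the steps starting in $W_i$ lie in $[s_i,s_i+3b_i]$ and have total length at least $b_i$. By (a), we have $K\le K_0-\kappa_i$ at all times after them. Hence there are constants $c_W>0$, independent of $n$, such that
\begin{equation}\label{room2}
K+C_1\|f\|_*\le e-c_W\qquad\text{during every step starting in }W .
\end{equation}

\step{3} \emph{Time spent in irregular states.} Let $\Phi_W(0)=0$ and $\Phi_W'=2^{-k}/B_{W,k}$ on $[k-1,k)$. The function $\Phi_W$ is increasing and concave, with values in $[0,1]$. Consider a step of type $(W,k)$ and length $\tau$. By (b) and concavity, $\Phi_W(\cI)$ increases by at most $\tau$. Under the first alternative in (c) it decreases by at least $k\tau$. Using also \eqref{H}, we see that under either alternative
\[
H+\Phi_W(\cI)\quad\text{changes by at most}\quad\tau\,(C-\ep_Wk/8).
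\]
Jumps do not increase this quantity. It is non-negative and, by \eqref{Ebound}, bounded on bounded time intervals. Summing over the steps that start in $W\cap[0,T]$, we find
\begin{equation}\label{count}
\sum k\,\tau_{W,k}\le C(W,T),\qquad\text{uniformly in }n .
\end{equation}

\step{4} \emph{The limit $n\to\infty$.} For each type $(W,k)$, the number of steps of that type starting before time $T$ is bounded independently of $n$. By (d) and a diagonal argument, we may pass to a subsequence along which the following holds for all $W,k,i$. Either the $i$-th step of type $(W,k)$ eventually does not occur in any given bounded time interval, or its starting time converges and the translated step converges in $C^\infty_{\rm loc}((0,\tau_{W,k})\times\T^d)$, with a positive limit density.

The limiting open intervals are disjoint. Let $\cO$ be their union, and let $(\vr,w,f)$ be the limit on $\cO\times\T^d$. For $0<a<T$, only steps from finitely many windows meet $[a,T]$. By \eqref{count}, those with second index larger than $k$ cover a set of measure at most $C(a,T)/k$. Hence $[a,T]\setminus\cO$ is a null set. Property \eqref{room} follows from \eqref{room2} and the conservation of total momentum in each step.

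Extend the approximations by zero for $t<s_n$. The quantities
\[
\vr_n,\quad m_n,\quad j_n,\quad w_n\otimes j_n,\quad \sqrt{\vr_n}\,w_n\cdot\nabla Q(\vr_n)
\]
converge in $L^1(\T^d)$ for every $t\in\cO$. By \eqref{Ebound} and $K\le K_0$, their $L^1(\T^d)$ norms are bounded in $L^2(0,T)$. By Vitali's theorem they converge in $L^1((0,T)\times\T^d)$. The force terms converge by dominated convergence, since $\|f_n\|_*\le C_0$, and the jumps disappear by \eqref{jumps}. This proves both integral identities. The integrability of $\Gamma$ and inequality \eqref{Eineq} follow from \eqref{Ebound}, \eqref{Eid} and Fatou's lemma.
\end{proof}

\section{Convex integration}\label{S5}
\subsection{The cone of stresses}
Let $|\bS|_1$ be the sum of the singular values of a $d\times d$ matrix $\bS$. On the cone $\{\tr\bS>0\}$ we define
\[
N(\bS)=\frac{|\bS|_1^2}{\tr\bS}\ge|\bS|_1 .
\]
This function is continuous and, by the Cauchy--Schwarz inequality, convex. It measures twice the kinetic energy that our waves need to produce the stress $\bS$. The first lemma is a variant of the rank-one decomposition of Sturm and Zhang \cite{SZ}.

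\begin{lemma}\label{alg}
If $\tr\bS>0$, there are vectors $a,c$ with $c\cdot a=|a|^2$ and $N(\bS)/d\le|c|^2\le N(\bS)$ such that, for $0\le s\le1/2$,
\[
\tr(\bS-s\,c\otimes a)\ge\tfrac12\tr\bS,\qquad N(\bS-s\,c\otimes a)\le N(\bS)-s|c|^2 .
\]
\end{lemma}
\begin{proof}
Take a singular value decomposition $\bS=U\Sigma V^T$, and let $\varsigma^2=|\bS|_1/\tr\bS$. Put $X=\varsigma U\Sigma^{1/2}$ and $Y=\varsigma^{-1}V\Sigma^{1/2}$. Then $\bS=XY^T$, and in the Frobenius norm $|X|^2=N(\bS)$ and $|Y|^2=\tr\bS$. So the quadratic form of $Y^T(X-Y)$ has zero trace. Such a form vanishes on some unit vector, and by induction on the dimension it vanishes on each vector of some orthonormal basis $(o_i)$. The vectors $c_i=Xo_i$ and $a_i=Yo_i$ satisfy
\[
\bS=\sum_i c_i\otimes a_i,\qquad c_i\cdot a_i=|a_i|^2,\qquad \sum_i|c_i|^2=N(\bS).
\]
For weights $s_i\in[1/2,1]$, the matrix $\sum s_ic_i\otimes a_i$ has trace $\sum s_i|a_i|^2$. Its norm $|\cdot|_1$ is at most $\sum s_i|c_i||a_i|$, so its value of $N$ is at most $\sum s_i|c_i|^2$. Take for $(a,c)$ the pair with the largest $|c_i|$.
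\end{proof}

The second lemma writes any force as the divergence of a field with values in the cone. The majorant $\pi$ is built as in Rubio de Francia's iteration.

\begin{lemma}\label{cone}
There is $C_1=C_1(d)$ with the following property. Let $f$ be smooth on $\cO\times\T^d$ with $\int f(t)=0$, and let $\beta\in C(\cO)$ satisfy $\beta(t)>C_1\|f(t)\|_*$. Then there is a smooth field $\bS$ on $\cO\times\T^d$ with
\[
\Div\bS=-f,\qquad\tr\bS>0,\qquad\frac12\int N(\bS)<\beta .
\]
\end{lemma}
\begin{proof}
Let $\mathbb F=-\nabla\Delta^{-1}f$. Then $\Div\mathbb F=-f$, and $\|\mathbb F\|_{6/5}\le C(d)\|f\|_*$ by duality and the Calder\'on--Zygmund inequality. For scalar $\pi$ set
\[
\mathcal T\pi=\frac1{d-1}\Big(\big(\pi-{\textstyle\int}\pi\big)\bI-d\,\nabla^2\Delta^{-1}\big(\pi-{\textstyle\int}\pi\big)\Big).
\]
Then $\tr\mathcal T\pi=0$ and $\Div(\pi\bI+\mathcal T\pi)=0$, and $\mathcal T$ has finite norm $C_{\mathcal T}$ on $L^{6/5}$.

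Fix $t\in\cO$ and $\kappa>0$. By the contraction principle the equation
\[
\pi=\kappa+2|\mathbb F|+\frac{|\mathcal T\pi|}{2C_{\mathcal T}}
\]
has a solution with $\|\pi\|_{6/5}\le2\kappa+4\|\mathbb F\|_{6/5}$. Mollification commutes with $\mathcal T$, and $\mathbb F$ is continuous. Hence a mollification $\pi'$ of $\pi$ at a small scale satisfies
\[
\pi'\ge\frac\kappa2+2|\mathbb F|+\frac{|\mathcal T\pi'|}{2C_{\mathcal T}}.
\]
The field $\bS=\mathbb F+\pi'\bI+\mathcal T\pi'$ then has $\tr\bS\ge\pi'>0$ and $|\bS|\le C(d)\pi'$. It follows that $\int N(\bS)\le C(d)(\kappa+\|f\|_*)$. This determines $C_1$ and, for small $\kappa$, proves the claim at time $t$.

The same divergence-free correction $\pi'\bI+\mathcal T\pi'$ works at all nearby times. We join these corrections by a partition of unity in time and use the convexity of $N$.
\end{proof}

\subsection{Perturbation of subsolutions}
Fix $\cO$ as in Proposition \ref{forced}, with $C_1$ from Lemma \ref{cone}.

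\begin{df}
A \emph{subsolution} is a triple $(\vr,w,\bS)$, smooth on $\cO\times\T^d$, such that $\vr>0$, $\tr\bS>0$, $\Gamma\in L^1_{\rm loc}([0,\infty))$ and
\begin{equation}\label{strict}
K(t)+\frac12\int N(\bS(t))<e(t)\qquad\text{for }t\in\cO .
\end{equation}
We require that \eqref{mass} holds, that \eqref{mom} holds with $w\otimes j+\bS$ in place of $w\otimes j$, and that \eqref{Eineq} holds for $s\in\{0\}\cup\cO$ and $s<t\in\cO$.
\end{df}

Proposition \ref{forced} and Lemma \ref{cone} with $\beta=e-K$ provide a subsolution. We measure its distance from being a solution by
\[
J=\int_0^\infty(e-K)\,d\varpi\in(0,1],\qquad d\varpi=\frac{\exp(-t)}{e(t)}\,dt .
\]
We add one localised plane wave in each small cube and control only the total energy, as in \cite[Lemmas 4 and 5]{DW}. The difference is that our waves also perturb the density.

\begin{prop}\label{pert}
For every subsolution and every $\kappa>0$ there is a subsolution $(\tilde\vr,\tilde w,\tilde\bS)$ with $|\tilde\vr-\vr|\le\kappa\vr$, $\tilde J\le(1-\frac1{20d})J$ and
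\begin{equation}\label{dist}
\int_0^\infty\Big(\|\sqrt{\tilde\vr}\,\tilde w-\sqrt\vr\,w\|_2^2+\|\nabla Q(\tilde\vr)-\nabla Q(\vr)\|_2^2\Big)d\varpi\le5J .
\end{equation}
\end{prop}
\begin{proof}
\step{1} \emph{Enlarging the stress.} Adding $\alpha(t)\bI$ to $\bS$ does not change the equations. The function $\alpha\mapsto\frac12\int N(\bS+\alpha\bI)$ is convex on $[0,\infty)$, is less than $e-K$ at $\alpha=0$, and tends to infinity. Choose a continuous function of $t\in\cO$ that lies below $e-K$, above $\frac12(e-K)$, and above the value at $\alpha=0$. This level is attained at a unique $\alpha(t)>0$, which is continuous in $t$. After smoothing $\alpha$ we may thus assume, in addition to \eqref{strict}, that
\begin{equation}\label{fill}
\int N(\bS)>e-K\qquad\text{on }\cO .
\end{equation}

\step{2} \emph{The waves.} Choose a finite union $\mathcal C\subset\cO$ of compact intervals with $\int_{\mathcal C}(e-K)\,d\varpi>J/2$. Divide $\mathcal C\times\T^d$ into small space-time boxes. In a given box, a subscript $\circ$ denotes the value at the centre.

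Let $a,c$ be given by Lemma \ref{alg} for $\bS_\circ$, and put $b=c-a$. Then $b\perp a$, so $|b|\le|c|$. Since $d\ge2$, there is a unit vector $\xi\perp a$ with $b=|b|\xi$. Let $\chi$ be smooth and compactly supported in the box, with $0\le\chi\le1$, such that the $dx\,d\varpi$-average of $\chi^2$ over the box is at least $1/2$. For large $\lambda$ set
\begin{gather*}
\vartheta=\lambda\,\xi\cdot(x-tu_\circ),\qquad D=\pt+u_\circ\cdot\nabla,\qquad \mathbb J=a\otimes\xi-\xi\otimes a,\\
\zeta=-\frac{\sqrt{\vr_\circ}\,|b|}{\lambda^3P'(\vr_\circ)}\,\chi\sin\vartheta,\qquad \Omega=\frac{\sqrt{\vr_\circ}}\lambda\,\chi\sin\vartheta\;\mathbb J,\qquad \Omega'=\frac{\chi^2\sin2\vartheta}{4\lambda}\,\mathbb J .
\end{gather*}
We define
\[
\tilde\vr=\vr+\Delta\zeta,\qquad \tilde j=j+\Div\Omega-\pt\nabla\zeta,\qquad \tilde m=\tilde\vr\tilde w=\tilde j+\nabla P(\tilde\vr).
\]
The continuity equation is preserved because $\Omega$ is antisymmetric. Moreover,
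\[
\tilde m=m+\Div\bA,\qquad \bA=\Omega+\big(P(\tilde\vr)-P(\vr)-\pt\zeta\big)\bI .
\]
The new stress is
\[
\tilde\bS=\bS+w\otimes j-\tilde w\otimes\tilde j+(\Div\bA)\otimes u_\circ-D\bA+w_\circ\otimes\Div\Omega+c\otimes\Div\Omega' .
\]
The last two terms are divergence-free, and $\Div\big((\Div\bA)\otimes u_\circ-D\bA\big)=-\pt\Div\bA$. So the momentum equation is preserved as well.

All modifications are compactly supported in the boxes. Both the old and the new pair satisfy the identity in \eqref{Eid} on $\cO$, and they agree outside a compact subset of the interior of $\mathcal C$. Hence \eqref{Eineq} is also preserved.

\step{3} \emph{Estimates.} We write $o(1)$ for terms that are uniformly small on $\mathcal C\times\T^d$ when the boxes are small and $\lambda$ is then taken large. Since $D\vartheta=0$, the quantities $\tilde\vr-\vr$, $\pt\nabla\zeta$, $\bA$ and $D\bA$ are $O(1/\lambda)$. In particular $|\tilde\vr-\vr|\le\kappa\vr$ and $\tilde\vr>0$ for large $\lambda$. Using $\mathbb J\xi=a$ we find
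\begin{align*}
\Div\Omega&=\sqrt{\vr_\circ}\,\chi\cos\vartheta\;a+o(1),&
\nabla P(\tilde\vr)-\nabla P(\vr)&=\sqrt{\vr_\circ}\,\chi\cos\vartheta\;b+o(1),\\
\Div\bA&=\sqrt{\vr_\circ}\,\chi\cos\vartheta\;c+o(1),&
\Div\Omega'&=\tfrac12\chi^2\cos2\vartheta\;a+o(1).
\end{align*}
Therefore
\[
\tilde w\otimes\tilde j=w\otimes j+w_\circ\otimes\Div\Omega+(\Div\bA)\otimes u_\circ+\chi^2\cos^2\vartheta\;c\otimes a+o(1),
\]
and so
\[
\tilde\bS=\bS-\tfrac12\chi^2c\otimes a+o(1).
\]
We have $\bS=\bS_\circ+o(1)$, and $N$ is uniformly continuous on compact subsets of the cone. Lemma \ref{alg} thus gives $\tr\tilde\bS>0$ and
\[
N(\tilde\bS)\le N(\bS)-\tfrac12\chi^2|c|^2+o(1).
\]
Next, $\int w\cdot\Div\bA=-\int\nabla w:\bA$ and $\int\chi^2|c|^2\cos2\vartheta$ are $O(1/\lambda)$, uniformly in time. Hence
\[
\tilde K=K+\frac14\int\chi^2|c|^2+o(1).
\]
The left-hand side of \eqref{strict} thus increases by at most $o(1)$. Since $\mathcal C$ is compact, \eqref{strict} remains true and the new triple is a subsolution.

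By $|c|^2\ge N(\bS_\circ)/d$ and \eqref{fill},
\[
J-\tilde J\ge\frac1{8d}\int_{\mathcal C}\int N(\bS)\,d\varpi+o(1)\ge\frac J{16d}+o(1).
\]
Finally, the two differences in \eqref{dist} equal $\chi\cos\vartheta\,c+o(1)$ and $\chi\cos\vartheta\,b+o(1)$. Since $|b|^2\le|c|^2\le N(\bS_\circ)$, inequality \eqref{strict} bounds the integral in \eqref{dist} by $4J+o(1)$.
\end{proof}

\section{Proofs of the main results}\label{S6}
We first record a lemma on the attainment of initial data.

\begin{lemma}\label{trace}
Let $(\vr_n,w_n)$ be weak solutions with the same datum, and let $t_n\to0$. If $\limsup_n\sup_{[0,t_n]}K_n\le K_0$, then $(\vr_n,\sqrt{\vr_n}\,w_n)(t_n)\to(\vr_0,\sqrt{\vr_0}\,w_0)$ in $L^{\gamma+1}\times L^2$.
\end{lemma}
\begin{proof}
By \eqref{Eineq}, the integrals $\int_0^{t_n}\Gamma_n$ are bounded and $\limsup\int E(\vr_n(t_n))\le\int E(\vr_0)$. So the fluxes in \eqref{mass} and \eqref{mom} are bounded in $L^2(0,t_n;L^1)$, and $(\vr_n,m_n)(t_n)\to(\vr_0,\vr_0w_0)$ in the sense of distributions. Uniform convexity gives $\vr_n(t_n)\to\vr_0$ in $L^{\gamma+1}$.

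Any weak $L^2$ limit point $V$ of $\sqrt{\vr_n}\,w_n(t_n)$ then satisfies $\sqrt{\vr_0}\,V=\vr_0w_0$ and $\|V\|_2^2\le2K_0$. This forces $V=\sqrt{\vr_0}\,w_0$. The norms converge too, so the convergence is strong.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Start from a subsolution $(\vr_1,w_1,\bS_1)$ and apply Proposition \ref{pert} repeatedly, with $\kappa=2^{-q-1}$ at the $q$-th stage. Then $J_q\to0$ geometrically.

The densities $\vr_q$ converge locally uniformly on $\cO\times\T^d$ and in $L^\infty_{\rm loc}([0,\infty);L^{\gamma+1})$. Their limit satisfies $\vr_1/2\le\vr\le2\vr_1$, so it is positive a.e. By \eqref{dist}, the sequences $\sqrt{\vr_q}\,w_q$ and $\nabla Q(\vr_q)$ are Cauchy in $L^2((0,T)\times\T^d)$ for every $T$. Their limits are $\sqrt\vr\,w$, which defines $w$, and $\nabla Q(\vr)$. By \eqref{strict},
\[
\int_0^\infty\!\!\int|\bS_q|_1\,d\varpi\le2J_q\to0 .
\]
We can therefore pass to the limit in every term. We obtain \eqref{mass}, \eqref{mom}, inequality \eqref{Eineq} for $s\in\{0\}\cup\cO$ and $s<t\in\cO$, and $K=e$ a.e.

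The equations and these bounds show that $\vr$ and $m$ have weakly continuous representatives. The functionals $\int E(\vr)$ and $\int|m|^2/\vr$ are convex and weakly lower semicontinuous. Hence \eqref{Eineq} and $K(t)\le e(t)$ extend to all $t$. The last assertion of the theorem follows from Lemma \ref{trace}. \qed

\subsection{Proof of Theorem \ref{T2}}
It suffices to approximate a datum with non-constant $w_0$, because such data are dense. Let $e_n$ be continuous, with $e_n(0)=K_0$ and $e_n(1/n)=K_0+1/n$. Take it increasing on $[0,1/n]$, and strictly decreasing but larger than $K_0$ on $[1/n,\infty)$. Let $(\vr_n,w_n)$ be the solution given by Theorem \ref{T1}.

Choose $t_n\in(1/n,2/n)$ such that $K_n(t_n)=e_n(t_n)$ and \eqref{Eineq} holds with $s=t_n$. The restriction of the solution to $[t_n,\infty)$ is an admissible weak solution with datum $(\vr_n,w_n)(t_n)$. By Lemma \ref{trace} these data converge to $(\vr_0,w_0)$.

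To obtain infinitely many solutions, choose $t'>t_n$ with $K_n(t')=e_n(t')$, so that $K_0<K_n(t')<K_n(t_n)$. The field $w_n(t')$ is not constant on $\{\vr_n(t')>0\}$, since a constant field with the conserved mass and momentum has energy less than $K_0$. Apply Theorem \ref{T1} at time $t'$ with any constant profile between $K_n(t')$ and $K_n(t_n)$, and join the result to the solution on $[t_n,t']$. Different constants give different admissible global weak solutions with the same datum at time $t_n$. \qed

\end{document}
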